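\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,nofootinbib]{revtex4-1}
\usepackage{times,mathptmx,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{Optimal finite-quotient certificates for knottedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg certified knottedness by a non-commutative representation of the knot group in $\SL(2,\Z/p)$, where $p$ has polynomially many digits. We show that linearly many digits suffice, so that the certificate can be checked in nearly quadratic time. This holds even if twist regions or surgery coefficients are written in binary, when the knot can have exponentially many crossings. The only analytic input is a zero-free half-plane for Dedekind zeta functions, for which a formally verified proof has recently appeared. For triangulations, Heegaard diagrams and the binary formats, we prove unconditionally that the linear bound is optimal, whatever finite group is used. For ordinary diagrams, we construct non-trivial knots with at most $\ell$ crossings whose non-commutative finite quotients all have order $\exp(\Omega(\sqrt{\ell\log\ell}))$.
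\end{abstract}
\maketitle

\section{Introduction}

The group of the unknot is cyclic. So one can prove that a knot $K\subset S^3$ is knotted by exhibiting a non-commutative finite quotient of $\pi_1(S^3\setminus K)$. Kuperberg \cite{Kup} showed that such proofs are efficient, assuming the generalized Riemann hypothesis (GRH). If a non-trivial knot has a diagram, a triangulation or a Heegaard diagram of size $\ell$, then its group has a non-commutative representation in $\SL(2,\Z/p)$ with $\log p=\poly(\ell)$. In particular, knottedness is in $\NP$.

This article asks how small the quotient can be made, and how tersely the knot can be described. We add two compressed formats to the three above. A \emph{twist diagram} may contain boxes, each standing for a number of half twists on any number of strands. A \emph{surgery diagram} presents the knot by rational surgery on a link. In both, the numbers are written in binary. Section~\ref{s:input} defines the size of each kind of description.

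In place of GRH we use the \emph{quasi-Riemann hypothesis} (QRH): there is an $\epsilon>0$ such that no Dedekind zeta function has a zero with real part greater than $1-\epsilon$. GRH gives $\epsilon=\frac12$. Cureton and Thorner \cite{CT} have posted a proof for $\epsilon=\frac1{32}$, formalized in Lean. Given their theorem, everything below is unconditional. Since it is very recent, we mark each use of it.

\begin{theorem}\label{th:main}
Assume QRH. Let $K\subset S^3$ be a non-trivial knot with a description of size $\ell$, in any of five formats: a knot diagram, a generalized triangulation, an incomplete Heegaard diagram, a twist diagram, or a surgery diagram. Then there is a non-commutative representation
$$\pi_1(S^3\setminus K)\to\SL(2,\Z/p),\qquad \log p=O(\ell).$$
In each format, knottedness is therefore in $\NP$, with a verifier that runs in time $\ell^2(\log\ell)^{O(1)}$.
\end{theorem}

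In four of the five formats, no choice of finite group does better.

\begin{theorem}\label{th:lower}
There is a constant $c>0$ such that the following hold, unconditionally, for all large $\ell$.
\begin{enumerate}
\item[(a)] In each format other than knot diagrams, some non-trivial knot of size at most $\ell$ has no non-commutative quotient of order less than $2^{c\ell}$.
\item[(b)] Some non-trivial knot with at most $\ell$ crossings has no non-commutative quotient of order less than $2^{c\sqrt{\ell\log\ell}}$.
\end{enumerate}
\end{theorem}

Thus, in those four formats, the smallest non-commutative quotient has worst-case order $2^{\Theta(\ell)}$. For ordinary knot diagrams our two bounds do not meet, and we leave that gap open.

Theorem~\ref{th:main} follows Kuperberg's strategy, starting from the $\SU(2)$ representations of Kronheimer and Mrowka. We encode each format by quadratic equations in $O(\ell)$ variables and estimate a solution with the arithmetic B\'ezout inequality. Theorem~\ref{th:lower}(a) uses torus knots. Part (b) rests on an operation that combines knots $J_1,\ldots,J_m$ into a single non-trivial knot with few extra crossings, so that any certificate for the new knot contains a certificate for \emph{every} $J_i$.

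\subsection{Related work}

Hass, Lagarias and Pippenger \cite{HLP} put unknottedness in $\NP$. Lackenby \cite{Lac}, following an announcement by Agol, put knottedness in $\NP$ with no hypothesis, using sutured manifold hierarchies. Musick \cite{Mus} has recently claimed a polynomial-time algorithm for knot diagrams. These results take uncompressed input and do not bound finite quotients.

The closest work is that of Baldwin and Sivek \cite{BS}. They observed that QRH can replace GRH in Kuperberg's proof, by way of the effective Chebotarev theorem of Frei, Sofos and Widmer \cite{FSW}, and we borrow this observation. Their bound on the order of the quotient is $\exp(\poly(\ell))$, as is Kuperberg's. Broaddus \cite{Bro} had earlier given a much larger unconditional bound. Morris \cite{Mor} gave bounds for knots with non-trivial Alexander polynomial.

Reducing a complex solution modulo a small prime is due to Koiran \cite{Koi}. Single-exponential versions of his estimates are known in algebraic complexity theory; see B\"urgisser \cite{Bur}. We claim no novelty for the method of Section~\ref{s:algebra}. Compressed descriptions of 3-manifolds are studied by Ennes and Maria \cite{EM}.

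The ingredients of our lower bounds are layered triangulations \cite{JR}, Bing doubles, the satellite operation known as infection \cite{COT}, and the balanced commutators used in picture-hanging puzzles \cite{DDM}. The rate $\sqrt{\ell\log\ell}$ arises as it does in Landau's estimate for the largest order of a permutation.

\section{Complexity classes}

A problem is in $\NTIME(t)$ if its yes instances, and no others, have certificates that can be checked in time $O(t)$. We count bit operations on a machine with random access. The class $\NP$ is the union of these classes over all polynomials $t$. With $\tO$ hiding logarithmic factors, Theorem~\ref{th:main} reads
$$\text{Knottedness}\in\NTIME(\tO(\ell^2)).$$

Membership in $\NP$ depends on the input format. For odd $a$, the torus knot $T(2,a)$ has a twist diagram of size $O(\log a)$, while its crossing number is $a$. Expanding such an input and then calling a polynomial-time procedure takes exponential time.

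For triangulations, Heegaard diagrams and surgery diagrams, we take it as a promise that the input describes a knot in $S^3$. As in \cite{Kup}, number theory is used only to show that a short certificate exists. The verifier's soundness does not depend on it.

\section{Algebra}\label{s:algebra}

\subsection{Polynomial equations}

Let $\xi=(\xi_1,\ldots,\xi_N)$ be a point with algebraic coordinates. We write $h(\xi)$ for the absolute logarithmic Weil height of $(1:\xi_1:\cdots:\xi_N)$. We need two known results. The first is a special case of the geometric and arithmetic B\'ezout inequalities.

\begin{theorem}[{see Krick--Pardo--Sombra \cite[Cor.~2.11]{KPS}}]\label{th:bezout}
Let $V\subset\C^N$ be the zero set of integer polynomials of degree at most $2$, whose coefficients have absolute value at most $2^\tau$. The degrees of the irreducible components of $V$ sum to at most $2^N$. If $V$ is finite, then
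$$\sum_{\xi\in V}h(\xi)\le 2^N N\bigl(\tau+2\log(N+1)\bigr).$$
\end{theorem}

\begin{theorem}[{Frei--Sofos--Widmer \cite[Thm.~1.1]{FSW}; see also \cite[\S3]{BS}}]\label{th:primes}
Assume QRH. Let $F$ be a number field of degree $D$ and absolute discriminant $\Delta$. Let $\pi_F(x)$ count its prime ideals of norm at most $x$. Then for $x>2$,
$$|\pi_F(x)-\Li(x)|\le c\,x^{1-\epsilon}\log(\Delta^{1/\epsilon}x^D),$$
where $c$ does not depend on $F$ or $x$.
\end{theorem}

\begin{lemma}\label{l:point}
Let $V$ be as in Theorem~\ref{th:bezout}, non-empty but possibly infinite. Then $V$ contains an algebraic point $\xi$ with
$$[\Q(\xi):\Q]\le 2^N,\qquad h(\xi)\le 2^{O(N)}(\tau+1).$$
\end{lemma}

\begin{proof}
Suppose that a coordinate $x_i$ takes infinitely many values on $V$. Then it is non-constant on some component. Cutting that component with generic hyperplanes gives an irreducible curve in $V$, of degree at most $2^N$, on which $x_i$ is non-constant. The smooth projective model of the curve has at most $2^N$ points at infinity, and $x_i$ maps this model onto the projective line. So $x_i$ omits at most $2^N$ complex values on $V$, and it attains some integer $a$ with $0\le a\le 2^N$. Add the equation $x_i=a$ to the system.

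Do this for $i=1,\ldots,N$ in turn, whenever it applies. The final zero set is finite and non-empty. Its equations have degree at most $2$ and coefficients at most $2^{\tau+N}$. It contains all Galois conjugates of each of its points, so Theorem~\ref{th:bezout} gives both bounds.
\end{proof}

\begin{lemma}\label{l:reduce}
Assume QRH. Let $\xi$ be an algebraic point with $N$ coordinates, let $D=[\Q(\xi):\Q]$, and let
$$A=\max(2,N,D,h(\xi)).$$
Then there is a ring homomorphism $\Z[\xi]\to\Z/p$ for some prime $p\le A^{O(1)}$.
\end{lemma}

\begin{proof}
Let $F=\Q(\xi)$. A combination $\theta=\sum c_i\xi_i$ generates $F$ unless $(c_i)$ lies in one of $\binom D2$ hyperplanes. So there is a generator with integers $0\le c_i\le D^2$, and it has
$$h(\theta)\le h(\xi)+\log(ND^2).$$
Its minimal polynomial $f\in\Z[x]$ has Mahler measure $M=e^{Dh(\theta)}$. The discriminant $\Delta$ of $F$ divides that of $f$. By Mahler's inequality, the latter is at most $D^DM^{2D-2}$ in absolute value. Thus $\log\Delta=O(A^3)$.

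Among the prime ideals of norm at most $x$, we discard two kinds. Those of residue degree at least $2$ lie over rational primes at most $\sqrt x$, so there are at most $D\sqrt x$ of them. Those at which some $\xi_i$ is not integral each contribute at least $\log 2$ to $Dh(\xi)$, so there are at most $2A^2$ of them. We may take $\epsilon\le\frac12$. By Theorem~\ref{th:primes}, the number that remain is at least
$$\Li(x)-O\bigl(A^3x^{1-\epsilon}\log x\bigr).$$
This is positive for $x=A^C$ if $C$ is a large enough constant. Reduction modulo a remaining prime ideal is the required homomorphism.
\end{proof}

\subsection{Algebraic groups}

Call a group presentation \emph{triangular} if every relation has the form $uv=w$, where each of $u,v,w$ is a generator, the inverse of a generator, or $1$. Its \emph{size} is the number of generators plus the number of relations.

\begin{theorem}\label{th:group}
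Assume QRH. Let $\Gamma$ have a triangular presentation of size $\ell$. If $\Gamma$ has a non-commutative representation in $\SL(2,\C)$, then it has one in $\SL(2,\Z/p)$ for a prime $p$ with $\log p=O(\ell)$.
\end{theorem}

\begin{proof}
Give each generator a $2\times2$ matrix of unknowns, and require its determinant to be $1$. The inverse of such a matrix is linear in its entries. So each relation becomes four equations of degree at most $2$.

Choose two generators whose matrices $X,Y$ do not commute in the given representation, and choose a position in which $XY-YX$ is non-zero. Add unknowns $s,t$, an equation saying that this entry equals $s$, and the equation $st=1$.

The system has $N=O(\ell)$ unknowns, degree at most $2$, bounded coefficients, and a complex solution. By Lemmas~\ref{l:point} and~\ref{l:reduce}, it has a solution modulo a prime $p\le 2^{O(\ell)}$. That solution is a representation, and $XY\ne YX$ because $s$ is invertible.
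\end{proof}

\section{The algorithm}

\subsection{Description of input}\label{s:input}

The first three formats are those of \cite[\S4.1]{Kup}. The size of a knot diagram is its number of crossings. The size of a triangulation of the knot complement, ideal or not, is its number of tetrahedra. The size of an incomplete Heegaard diagram is its number of crossings and circles.

A \emph{twist diagram} is a knot diagram that may contain boxes. A box lies across $s$ parallel strands, with any orientations. It is labelled by an integer $k$ and stands for $k$ half twists of these strands. Each ordinary crossing contributes $1$ to the size, and each box contributes $s+\log(2+|k|)$.

A \emph{surgery diagram} is a diagram of a link $K\cup L_1\cup\cdots\cup L_r$ with a coefficient $a_i/b_i$ on each $L_i$, such that the surgery yields $S^3$. It describes the image of $K$ in that sphere. Its size is the number of crossings plus $\sum_i\log(2+|a_i|+|b_i|)$.

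\begin{lemma}\label{l:present}
From a description of $K$ of size $\ell$, in any of the five formats, one can compute in time $\tO(\ell^2)$ a triangular presentation of $\pi_1(S^3\setminus K)$ of size $O(\ell)$.
\end{lemma}

\begin{proof}
By adding generators and triangular relations, we can name a word of length $k$ at cost $O(k)$. By repeated squaring, we can name the $k$th power of a named element at cost $O(\log(2+|k|))$.

In the first three formats, there is a presentation of total length $O(\ell)$. It is the Wirtinger presentation, or it comes from a 2-complex with the same fundamental group by collapsing a spanning tree. This 2-complex is the 2-skeleton of a compact triangulation, the dual spine of an ideal one, or the core of the handle decomposition.

For a twist diagram, use Wirtinger generators and relations outside the boxes. At a box, let $x_1,\ldots,x_s$ and $y_1,\ldots,y_s$ be the meridians at its two ends, all oriented the same way relative to the box. Name the products $P_j=x_1\cdots x_j$, with $P_0=1$, at total cost $O(s)$. In Artin's action of the braid group, one half twist gives
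$$y_j=P_{s-j}\,x_{s-j+1}\,P_{s-j}^{-1},$$
and $k'$ full twists conjugate every meridian by $P_s^{k'}$. Write $k=2k'+e$ with $e\in\{0,1\}$, and name $P_s^{k'}$ once. The relations for the box then cost $O(s+\log(2+|k|))$.

For a surgery diagram, start with the Wirtinger presentation of the link. The preferred longitudes $\lambda_i$ are words of total length $O(\ell)$. Name them, and add the relations $\mu_i^{a_i}\lambda_i^{b_i}=1$ by repeated squaring.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}[Kronheimer--Mrowka \cite{KM}]\label{th:km}
The group of every non-trivial knot in $S^3$ has a homomorphism to $\SU(2)$ with non-commutative image.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The representation exists by Theorem~\ref{th:km}, Lemma~\ref{l:present} and Theorem~\ref{th:group}.

The certificate consists of $p$, a matrix for each generator in Lemma~\ref{l:present}, and the names of two generators that do not commute. The verifier builds the presentation. It then checks the determinants, the relations, and the failure of the named pair to commute. This takes $O(\ell)$ arithmetic operations on numbers with $O(\ell)$ bits, hence time $\tO(\ell^2)$ with fast multiplication.

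If the checks succeed, then the knot group is non-commutative and $K$ is knotted. This conclusion holds for any modulus, so the verifier need not test whether $p$ is prime.
\end{proof}

\begin{corollary}
Assume QRH. For closed 3-manifolds given by surgery on a link, with rational coefficients in binary, recognizing $S^3$ is in $\coNP$.
\end{corollary}

\begin{proof}
A determinant decides in polynomial time whether $H_1$ vanishes. Zentner \cite{Zen} proved that the group of every integer homology sphere other than $S^3$ has an irreducible representation in $\SL(2,\C)$. Apply Theorem~\ref{th:group} to the presentation constructed as in Lemma~\ref{l:present}.
\end{proof}

\section{Bounds and open problems}

\subsection{Torus knots}

\begin{lemma}\label{l:torus}
If $a$ is prime, then every non-commutative finite quotient of the group of $T(a,b)$ has order divisible by $a$.
\end{lemma}

\begin{proof}
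The group is $\langle u,v\mid u^a=v^b\rangle$, and $u^a$ is central. In a quotient of order prime to $a$, the image of $u$ is a power of the image of $u^a$. It is therefore central, and the quotient is commutative.
\end{proof}

To triangulate such a knot efficiently, we need $b/a$ to have small partial quotients.

\begin{theorem}[{Bourgain--Kontorovich \cite[Thms.~1.2 and 1.8]{BK}}]\label{th:bk}
All but $o(N/\log N)$ of the integers $a\in[N/2,N]$ are denominators of reduced fractions $b/a\in(0,1)$ whose partial quotients are at most $50$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:lower}(a)]
By Lemma~\ref{l:torus}, it suffices to find, for each large $N$, a prime $a\in[N/2,N]$ and a non-trivial knot $T(a,b)$ with a description of size $O(\log N)$.

In the compressed formats, take any prime $a=2k+1$ in this range and $b=2$. The knot has a twist diagram with a single box. It is also obtained from the closed 2-braid with one crossing by $\pm1/k$ surgery on the braid axis.

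For triangulations, the prime number theorem and Theorem~\ref{th:bk} give a prime $a\in[N/2,N]$ and a fraction $b/a$ with partial quotients at most $50$. Then $b\ge a/51$, so $T(a,b)$ is non-trivial. The partial quotients sum to $O(\log N)$. Hence $O(\log N)$ diagonal flips take the one-vertex triangulation of the torus with edge slopes $0,1,\infty$ to one with an edge of slope $b/a$. Each flip is realized by a triangulation of $T^2\times I$ with a bounded number of tetrahedra.

Fix a triangulation of $S^3$ that contains a Heegaard torus with edge slopes $0,1,\infty$. Cut along this torus, and insert the blocks for the flips followed by the same blocks in reverse. The result is a triangulation of $S^3$ with $O(\log N)$ tetrahedra in which $T(a,b)$ is an edge loop. Subdivide barycentrically a bounded number of times and delete a regular neighborhood of the loop. This triangulates the knot exterior with $O(\log N)$ tetrahedra.

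Finally, a triangulation yields a Heegaard diagram that is larger by at most a constant factor \cite[\S4.1]{Kup}.
\end{proof}

The same examples bound the degrees of covers. A connected cover of a knot complement that is not a cyclic cover has non-commutative monodromy. For the knots above, its degree $d$ satisfies $a\mid d!$, so $d\ge a$. Assuming QRH, the least degree of a non-cyclic cover is thus also $2^{\Theta(\ell)}$ in the worst case, in these four formats.

\subsection{Combining knots}

A torus knot with $\ell$ crossings forces only primes of size at most $\ell$. To do better with diagrams, we force many primes at once. A connected sum does not achieve this, because its group maps onto the group of each summand. Let $c(J)$ denote the crossing number of $J$.

\begin{theorem}\label{th:combine}
Let $J_1,\ldots,J_m$ be non-trivial knots, with $m\ge2$. There is a non-trivial knot $K$ with
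$$c(K)\le 6\sum_i c(J_i)+O(m^2)$$
such that every non-commutative quotient of the group of $K$ contains, for each $i$, a non-commutative quotient of the group of $J_i$.
\end{theorem}

We will tie the knots $J_i$ into the following pattern. It is important that only two strands pass through each disk.

\begin{lemma}\label{l:link}
There is a link $L=U\cup C_1\cup\cdots\cup C_m$, with a diagram of $O(m^2)$ crossings, such that:
\begin{enumerate}
\item[(i)] the $C_i$ bound small disjoint disks in the diagram, each meeting $U$ in two points;
\item[(ii)] deleting any $C_i$ leaves a trivial link;
\item[(iii)] $L$ is not split.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A word.} In the free group on $g_1,\ldots,g_{m-1}$, define a word $w_I$ for each interval $I$ of indices. Put $w_{\{i\}}=g_i$. Otherwise split $I$ into nearly equal intervals $I',I''$ and put $w_I=[w_{I'},w_{I''}]$. Let $w$ be the word of the whole interval. Then $w\ne1$, since non-trivial elements of complementary free factors do not commute. However, $w$ becomes trivial when any one $g_i$ is set to $1$.

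\emph{A closed braid.} Use cylindrical coordinates $(r,\theta,z)$. In the $(r,z)$ half-plane, mark the points $P_j=(1,j)$ for $1\le j\le m$. Represent $g_i$ by a loop based at $P_m$. The loop goes out to the line $r=2$, follows it to height $i$, goes in and closely encircles $P_i$, and returns the same way.

After cancelling backtracking along the line $r=2$, the loop $w$ travels a vertical distance $O(m^2)$. Indeed, the travel $t(I)$ between the first and last letters of $w_I$ satisfies
$$t(I)\le 2t(I')+2t(I'')+O(|I|).$$

For $j<m$, let $\gamma_j$ be the round circle swept out by $P_j$. Let $\gamma_m$ go once around the axis, tracing the loop $w$ while $\pi/2\le\theta\le\pi$ and staying at $P_m$ otherwise. Projected radially to a cylinder, this closed braid has $O(m^2)$ crossings, and no component crosses itself.

\emph{The link.} Thicken each $\gamma_j$ vertically to a narrow annulus. Remove a short piece of the annulus near $\theta=3\pi/2$, leaving a strip $R_j$ whose two ends face each other. Let $C_j$ be a small circle around these two ends, piercing $R_j$ once near each. Then $\partial R_j\cup C_j$ is the untwisted Bing double of $\gamma_j$.

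Let $R_0$ be the rectangle $3\le r\le4$, $0\le z\le m+1$ in the half-plane $\theta=0$. Join its inner side to an edge of each $R_j$ by a narrow radial band at height about $j$. The union of $R_0$, the bands and the strips is a disk. Let $U$ be its boundary. The link $L$ has a diagram with $O(m^2)$ crossings, and (i) holds.

\emph{Proof of (ii).} Delete $C_i$. Nothing now pierces $R_i$ or its band, so we can retract them into $R_0$. If $i<m$, then $w$ is null-homotopic in the complement of the remaining fixed points. So we can straighten $\gamma_m$ to a round circle, carrying $R_m$ along, by an isotopy in the sector $\pi/2\le\theta\le\pi$.

Each remaining $R_j\cup C_j$ now lies in the ball
$$B_j=\{r\le 7/2,\ |z-j|\le 1/3\},$$
whose boundary meets the link in two points of $U$. So the link is a connected sum, along $U$, of untwisted Bing doubles of unknots. Each of these is a trivial two-component link, which proves (ii).

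\emph{Proof of (iii).} We first show that $C_m$ is not null-homotopic in the complement of $L\setminus C_m$. Retract $R_m$ and its band into $R_0$, dragging $C_m$ along. The spheres $\partial B_j$ then decompose the group of $L\setminus C_m$ as an amalgam
$$F=F_1*_{\langle x\rangle}\cdots*_{\langle x\rangle}F_{m-1}.$$
Here $x$ is a meridian of $U$, and $F_j$ is the group of the trivial link $\partial R_j\cup C_j$, which is free of rank two. We connect base points along the line $r=2$, $\theta=\pi/2$.

The loop $g_j$ lies in $F_j$ and is a meridian of a tube around $\gamma_j$. Together with $\partial R_j$ and $C_j$, it forms the Borromean rings. So $g_j$ is a non-trivial, null-homologous element of $F_j$. The meridian $x$ is not null-homologous, so $x$ and $g_j$ do not commute. They therefore freely generate a subgroup $H_j$ of $F_j$. The subgroups $H_j$ all contain $\langle x\rangle$, so inside $F$ they generate their own amalgam over $\langle x\rangle$. Thus $x,g_1,\ldots,g_{m-1}$ freely generate a subgroup of $F$.

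The curve $C_m$ is the product of two oppositely oriented meridians of $U$, one at each end of $R_m$. The retraction slides them along $R_m$ to its band, by two paths that together make up $\gamma_m$. The loop $\gamma_m$ represents $w$ in $F$, because the round circle at height $m$ bounds a horizontal disk that misses the retracted link. So $C_m$ is conjugate in $F$ to
$$x^{\pm1}\,w\,x^{\mp1}\,w^{-1},$$
which is not $1$. Hence $L$ is non-trivial.

Every proper sublink of $L$ is trivial, by (i) and (ii). A splitting sphere would separate $L$ into two trivial links, making $L$ trivial. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:combine}]
Tie the two strands of $U$ that pass through $C_i$ into the knot $J_i$, with framing zero, for each $i$. Call the resulting knot $K$. Doubling a minimal diagram of $J_i$ costs $4c(J_i)$ crossings, and correcting the framing costs at most $2c(J_i)$. This gives the bound on $c(K)$.

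The exterior of $K$ is the union of the exterior $X$ of $L$ and the exteriors $E_i$ of the $J_i$. The longitude of $J_i$ is glued to the meridian of $C_i$, and the meridian of $J_i$ to the longitude of $C_i$. Since $L$ is not split and has more than one component, $X$ has incompressible boundary. So does each $E_i$. Hence $\pi_1(E_i)$ injects into the group of $K$, and $K$ is non-trivial.

Suppose that a homomorphism $\phi$ from the group of $K$ has commutative image on $\pi_1(E_i)$ for some $i$. Then $\phi$ factors through the group obtained by replacing $\pi_1(E_i)$ with its abelianization $\Z$. Topologically, this replaces $E_i$ by a solid torus and fills $C_i$ back in. The resulting group is that of the knot made by tying in only the $J_j$ with $j\ne i$. By Lemma~\ref{l:link}(ii), $U$ bounds a disk that misses those $C_j$, so this knot is trivial. Thus $\phi$ has cyclic image.
\end{proof}

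\begin{proof}[Proof of Theorem~\ref{th:lower}(b)]
Let $a_1,\ldots,a_m$ be the first $m$ odd primes, and apply Theorem~\ref{th:combine} to $J_i=T(2,a_i)$. Chebyshev's bound $a_m=O(m\log m)$ gives $c(K)=O(m^2\log m)$. By Lemma~\ref{l:torus}, the order of every non-commutative finite quotient is divisible by $a_1\cdots a_m$, so it is at least $m!$. Take $m$ to be a small constant multiple of $\sqrt{\ell/\log\ell}$. Then $c(K)\le\ell$ and $\log m!=\Omega(\sqrt{\ell\log\ell})$.
\end{proof}

\subsection{Open problems}

For knots with $\ell$ crossings, the worst-case logarithm of the order of the smallest non-commutative quotient lies between $\sqrt{\ell\log\ell}$ and $\ell$, up to constants. We do not know which is closer to the truth. Only knots with trivial Alexander polynomial matter for this question.

\begin{theorem}
Assume QRH. A knot with $\ell$ crossings and non-trivial Alexander polynomial has a non-commutative quotient of order $\poly(\ell)$.
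\end{theorem}

\begin{proof}
The Alexander polynomial $\Delta_K$ is a minor of a matrix with $\ell$ rows, each built from the entries $1-t$, $t$ and $-1$. So it has degree at most $\ell$ and Mahler measure at most $4^\ell$. A non-zero root $\alpha$ therefore has degree at most $\ell$ and height $O(\ell)$. Lemma~\ref{l:reduce}, applied to $(\alpha,\alpha^{-1})$, gives a non-zero root $\beta$ of $\Delta_K$ modulo a prime $p=\poly(\ell)$. Also $\beta\ne1$, since $\Delta_K(1)=\pm1$.

We finish with the classical construction used in \cite{Mor}. The Alexander matrix at $\beta$ has a non-constant null vector $(v_i)$. Sending the $i$th Wirtinger generator to the map $y\mapsto\beta y+v_i$ gives a non-commutative representation in the affine group of $\Z/p$, which has order $p(p-1)$.
\end{proof}

Our lower bounds all come from torus knots, alone or as companions. Does every hyperbolic knot have a non-commutative quotient whose order is polynomial in its crossing number?

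Finally, a certificate that lists $\ell$ elements of a group of order $2^{\Theta(\ell)}$ has quadratic length. Theorem~\ref{th:lower} restricts only certificates by finite quotients. Is knottedness in $\NTIME(\tO(\ell))$ by some other kind of certificate?

\end{document}
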